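\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\f}{\frac}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp Conditions for Clock Behavior]
{Sharp Conditions for Clock Behavior of the Zeros of Orthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon showed that the zeros of orthogonal polynomials on the unit circle are asymptotically equally spaced if the Verblunsky coefficients are such that $\alpha_nb^{-n}$ converges exponentially fast to a nonzero limit. We find the optimal rate: an error $O(e^{-\omega(n)})$ guarantees his conclusion if and only if $\int^\infty\omega(x)x^{-3/2}\,dx=\infty$. When $\alpha_nb^{-n}$ has bounded variation, we give a necessary and sufficient condition in terms of the Szeg\H{o} function. For all but $o(n)$ of the zeros, an error in $\ell^2$ is enough, and no larger $\ell^p$ is. We also settle Simon's two problems on the case $\alpha_n\sim Cn^{-\beta}$.
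\end{abstract}

\maketitle

\section{Prologue: A Theorem of Simon}\label{s1}

Let $d\mu$ be a probability measure of infinite support on the unit circle $\partial\bbD$. Its monic and orthonormal polynomials are $\Phi_n$ and $\varphi_n$, its Verblunsky coefficients are $\alpha_n$, and $\Phi_n^*(z)=z^n\,\ol{\Phi_n(1/\bar z)}$. Our general reference is \cite{OPUC1}. It is convenient to put $a_n=\Phi_n(0)$, so that $a_0=1$, $a_n=-\bar\alpha_{n-1}$, and the Szeg\H{o} recursion reads
\begin{equation}\label{rec}
\Phi_n=z\Phi_{n-1}+a_n\Phi_{n-1}^*,\qquad \Phi_n^*=\Phi_{n-1}^*+\bar a_nz\Phi_{n-1}.
\end{equation}
With $\Phi_{-1}^*=1$, iteration gives
\begin{equation}\label{iter}
\Phi_n(z)=\sum_{j=0}^n a_jz^{n-j}\Phi_{j-1}^*(z).
\end{equation}

We will use three known facts about the coarse distribution of the zeros.

\begin{enumerate}
\item (Nevai--Totik \cite{NT}; see \cite[Section~7.1]{OPUC1}.) Let $D$ be the Szeg\H{o} function, and suppose $\limsup\abs{\alpha_n}^{1/n}\le b<1$. Then $D^{-1}$ is analytic in $\abs z<b^{-1}$ and has no zeros in $\ol\bbD$. Moreover, $\Phi_n^*\to D(0)D^{-1}$ locally uniformly in $\abs z<b^{-1}$, and on $\ol\bbD$ the error is $O(q^n)$ for every $q>b$. Conversely, if $d\mu=\abs D^2\f{d\theta}{2\pi}$ and $D^{-1}$ is analytic in $\abs z<b^{-1}$, then $\limsup\abs{\alpha_n}^{1/n}\le b$.

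\item (Barrios--L\'opez--Saff \cite{BLS}; see \cite[Theorems~2.6 and~4.3]{S2}.) If $\alpha_n\to0$ and $\alpha_{n+1}/\alpha_n\to b\in(0,1]$, then for each $\veps>0$ and $n$ large, $\Phi_n$ has no zeros in $\abs z<b-\veps$.

\item (Mhaskar--Saff \cite{MS}.) Under the hypotheses of (2), the normalized zero counting measures converge to the uniform measure on $\abs z=b$.
\end{enumerate}

Suppose that $0<b<1$ and $\alpha_nb^{-n}\to C\ne0$. The zeros of $\ol{D(1/\bar z)}^{\,-1}$ in $b<\abs z<1$ are called Nevai--Totik points. Let $J$ be their number, with multiplicity. If $J<\infty$, then by (1), (2), and Hurwitz's theorem, $J$ zeros of $\Phi_n$ converge to these points and the others approach $\abs z=b$. List the others as $z_j=\abs{z_j}e^{i\theta_j}$, with $0\le\theta_1\le\dots\le\theta_{n-J}<2\pi$. Add the point $b$ by setting $z_0=z_{n-J+1}=b$, $\theta_0=0$, and $\theta_{n-J+1}=2\pi$. We say there is \emph{uniform clock behavior} if $J<\infty$ and, as $n\to\infty$,
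\begin{gather}
\max_{0\le j\le n-J}\,\bigl|n(\theta_{j+1}-\theta_j)-2\pi\bigr|\to0,\label{ang}\\
\max_{0\le j\le n-J}\,n\bigl|\abs{z_{j+1}/z_j}-1\bigr|\to0.\label{mod}
\end{gather}
The two conditions together say that $n\log(z_{j+1}/z_j)\to2\pi i$ uniformly in $j$. Our starting point is the main result of \cite{S1} (Theorem~4.3 and Section~12 there).

\begin{theorem}[Simon \cite{S1}]\label{TS}
Suppose $\alpha_n=b^n(C+O(\Delta^n))$ with $C\ne0$ and $b,\Delta\in(0,1)$. Then there is uniform clock behavior, the maxima in \eqref{ang} and \eqref{mod} are $O(1/\log n)$, and
\begin{equation}\label{rad}
\max_j\,\bigl|\abs{z_j}-b\bigr|=O\Bigl(\f{\log n}{n}\Bigr).
\end{equation}
\end{theorem}

Simon \cite{S2} extended this to finite sums of exponentials. Mart\'inez-Finkelshtein, McLaughlin, and Saff \cite{MMS1} allowed $D^{-1}$ to have poles of any order on $\abs z=b^{-1}$. All of these results need $D^{-1}$ to continue across that circle, apart from isolated singularities. For $b=1$, the zeros have been described for weights with explicit singularities: jumps in a derivative in \cite{MM}, and algebraic singularities in \cite{MMS2}. The paraorthogonal polynomials, whose zeros are confined to $\partial\bbD$, are treated under weak hypotheses on $\alpha_n$ in \cite{LS,Sim}.

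In \cite[Section~2]{S1}, clock behavior is predicted whenever $\alpha_nb^{-n}$ converges fast enough, and the necessary speed is left open. Problems (C) and (D) in \cite[Section~4]{S1} ask what happens when $\alpha_n\sim Cn^{-\beta}$. We answer these questions here.

\section{Overview of the Results}\label{s2}

Our first theorem gives the exact rate.

\begin{theorem}\label{Trate}
Let $0<b<1$. Let $\omega\colon[1,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(e^t)$ convex in $t$. Consider Verblunsky coefficients with
\begin{equation}\label{omega}
\alpha_n=b^n\bigl(C+O(e^{-\omega(n)})\bigr)\quad\text{for some }C\ne0.
\end{equation}
\begin{enumerate}
\item[(a)] If $\int_1^\infty\omega(x)x^{-3/2}\,dx=\infty$, then \eqref{omega} implies all the conclusions of Theorem~\ref{TS}.
\item[(b)] If the integral is finite, there is a sequence obeying \eqref{omega}, with $J=0$, for which both \eqref{ang} and \eqref{rad} fail.
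\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Theorem~\ref{TS} is the case of linear $\omega$. An error $O(e^{-\sqrt n/\log n})$ is small enough, but $O(e^{-\sqrt n/(\log n)^2})$ is not.

\smallskip
2. The integral is the threshold for quasi-analyticity of power series at a boundary point, which goes back to Carleson \cite{Car}. Quasi-analyticity was used to count eigenvalues of non-selfadjoint operators by Pavlov \cite{Pav}, and for complex Jacobi matrices in \cite{GE}.

\smallskip
Next we ask which individual sequences have a clock. Write, for $n\ge1$,
\begin{equation}\label{H}
\alpha_n=c_nb^nn^{-\beta},\qquad c_n\to C\ne0,
\end{equation}
where $0<b\le1$ and $\beta\ge0$, with $\beta>0$ if $b=1$. We will often assume
\begin{equation}\label{BV}
\sum_n\,\abs{c_{n+1}-c_n}<\infty,
\end{equation}
which imposes no rate of convergence. For $b<1$, define
\begin{equation}\label{p}
p(w)=(1-w)\,\ol{D(\bar w/b)}^{\,-1}=\sum_{n=0}^\infty p_nw^n,\qquad w\in\bbD.
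\end{equation}
The Nevai--Totik points are the numbers $b/w$ with $w\in\bbD$ and $p(w)=0$. We will see that \eqref{BV} makes $p$ continuous on $\ol\bbD$.

\begin{theorem}\label{Tcrit}
Let \eqref{H} and \eqref{BV} hold with $b<1$ and $\beta=0$. Put $M=e\max_{\ol\bbD}\abs p$. There is uniform clock behavior if and only if
\begin{equation}\label{crit}
\lim_{\abs w\uparrow1}\ \f{(1-\abs w)\abs{p'(w)}}{\abs{p(w)}\log(M/\abs{p(w)})}=0,
\end{equation}
where the quotient is read as $\infty$ at zeros of $p$.
\end{theorem}

{\it Remarks.} 1. For any function analytic in $\bbD$ and continuous on $\ol\bbD$, Cauchy's estimate gives $(1-\abs w)\abs{p'(w)}\to0$. So \eqref{crit} is automatic if $p$ has no zeros on $\partial\bbD$.

\smallskip
2. If $p$ has no zeros in $\bbD$, then \eqref{crit} says that $\log(M/p)$ has vanishing hyperbolic derivative. Such functions are studied in \cite{AAN}.

\smallskip
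If $o(n)$ exceptional zeros are allowed, the threshold is very different.

\begin{theorem}\label{Tbulk}
Let $b<1$ and $\beta=0$, and list all $n$ zeros of $\Phi_n$ by increasing argument.
\begin{enumerate}
\item[(a)] If \eqref{H} holds and $\sum\abs{c_{n+1}-c_n}^2<\infty$, then for each $\veps>0$ we have $\abs{n\log(z_{j+1}/z_j)-2\pi i}<\veps$ for all but $o(n)$ values of $j$.
\item[(b)] Let $s_n\to\infty$. There are $c>0$ and a sequence obeying \eqref{H}, with $c_n-C=O(s_nn^{-1/2})$, such that for infinitely many $n$ we have $\abs{n(\theta_{j+1}-\theta_j)-2\pi}>1$ for at least $cn$ values of $j$.
\end{enumerate}
In particular, $c_n-C\in\ell^r$ forces the conclusion of {\rm(a)} if and only if $r\le2$.
\end{theorem}

We turn to the full range of $b$ and $\beta$. Call $be^{i\theta}$ \emph{regular} if $e^{i\theta}\ne1$ and, in case $b<1$, also $p(e^{-i\theta})\ne0$.

\begin{theorem}\label{Tarc}
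Let \eqref{H} and \eqref{BV} hold.
\begin{enumerate}
\item[(a)] Let $I$ be a closed interval such that $be^{i\theta}$ is regular for all $\theta\in I$. There is $\delta>0$ such that the zeros of $\Phi_n$ with $\abs z<b+\delta$ and $\arg z\in I$, listed by increasing argument, obey $n\log(z_{j+1}/z_j)\to2\pi i$ uniformly in $j$.
\item[(b)] If $b=1$ and $\beta>1$, the same holds for all $n$ zeros, listed cyclically. There is no gap at $z=1$.
\end{enumerate}
When $b=1$, the zeros in {\rm(a)} and {\rm(b)} obey $\abs z^n\abs{1-z}=(1+o(1))\abs{\alpha_n}$.
\end{theorem}

For $\beta<1$ there is a gap at $z=1$, and no rate is needed to describe it.

\begin{theorem}\label{Tgap}
Suppose $n^\beta\alpha_n\to C\ne0$ with $0<\beta<1$.
\begin{enumerate}
\item[(a)] Fix $0<\kappa<2$ and let $S_n=\{re^{i\theta}\mid0<r\le1,\ \abs\theta\le\kappa\abs{\alpha_n}\}$. If $\mu(\{1\})=0$, then $\Phi_n$ has no zero in $S_n$ for $n$ large. If $\mu(\{1\})>0$, it has exactly one, which is simple and within $O(e^{-cn^{1-\beta}})$ of $1$ for some $c>0$. For real $\alpha_n$, we have $\mu(\{1\})>0$ if and only if $C>0$.
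\item[(b)] For each real $\tau$ with $\abs\tau>2$, $\Phi_n$ has a zero at $\exp(\abs{\alpha_n}(i\tau+o(1)))$.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Theorem~\ref{Tarc}(b) solves problem (C) of \cite{S1}.

\smallskip
2. Problem (D) predicts, for $\beta<1$, a clock away from $\theta=0$, a single zero near $\theta=0$, and $n\abs{\theta'}\to\infty$ for the next zero. Theorem~\ref{Tarc}(a) gives the clock. Theorem~\ref{Tgap} gives $n\abs{\theta'}\sim2\abs Cn^{1-\beta}$ on both sides, and shows that the single zero is present exactly when $1$ is a mass point.

\smallskip
3. Simanek \cite{Sim} found the size of the gap for paraorthogonal polynomials with negative, slowly decaying $\alpha_n$. He also showed that $\Phi_n$ has no zeros in the sector when the $\alpha_n$ are small, negative, and increasing. Inequality \eqref{W} below is a quantitative relative of his invariance lemma for the phase of $\Phi_n/\Phi_n^*$.

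\smallskip
As in \cite{S1}, zeros will be located by Rouch\'e's theorem, and as in \cite{S2}, the asymptotics for $b<1$ will come from \eqref{iter}. Section~\ref{s3} has a lemma on clocks and Section~\ref{s4} has the asymptotics. The case $b<1$ is completed in Sections~\ref{s5}--\ref{s8}, and $b=1$ is treated in Sections~\ref{s9} and~\ref{s10}. The letters $K$ and $c$ denote positive constants that may change from line to line.

\section{A Clock Lemma}\label{s3}

The following lemma lets us work only near points already known to be zeros.

\begin{lemma}\label{Lclock}
Let $f_n$ be analytic functions and let $Z_n\subset\bbC\setminus\{0\}$ be sets of zeros of $f_n$. Suppose $\veps_n\to0$ and, uniformly for $z\in Z_n$ and $\abs\zeta\le3\pi$,
\begin{equation}\label{loc}
f_n(ze^{\zeta/n})=A_n(z)\bigl(e^\zeta-1+O(\veps_n)\bigr),\qquad A_n(z)\ne0.
\end{equation}
Then the following hold for $n$ large.
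\begin{enumerate}
\item[(a)] For $z\in Z_n$, the function \eqref{loc} has exactly three zeros in $\abs\zeta\le3\pi$, counting multiplicity, at $0$ and $\pm2\pi i+O(\veps_n)$. We call the corresponding zeros $z^\pm$ of $f_n$ the neighbors of $z$.
\item[(b)] If $1\le\#Z_n\le n+1$ and $Z_n$ contains the neighbors of its points, then $z^+$ is the successor of $z$ when $Z_n$ is ordered cyclically by argument.
\item[(c)] If $z\in Z_n$ and $z'\ne z$ is a zero with $\abs{z'/z}^n=1+o(1)$ and $\abs{\arg(z'/z)}\le5\pi/(2n)$, then $z'$ is a neighbor of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Rouch\'e's theorem, and (c) follows from (a). For (b), note that $z\mapsto z^+$ is injective, since two points with the same image differ by a factor $e^{O(\veps_n)/n}$. So this map permutes $Z_n$. Each step raises the argument by $(2\pi+o(1))/n$, so a cycle winding $m\ge1$ times around the origin has length $mn(1+o(1))$. Since $\#Z_n\le n+1$, there is only one cycle, and it winds once.
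\end{proof}

\section{Asymptotics in the Critical Region}\label{s4}

Put
\[
\gamma_n=a_nb^{-n},\qquad d_n=\gamma_n-\gamma_{n-1}\qquad(\gamma_{-1}=0).
\]
For $b<1$, we use the variable $w=b/z$ in the annulus $\bbA=\{b^{1/2}<\abs w<b^{-1/2}\}$, and define
\[
Q_n(w)=(1-w)\,z^{-n}\Phi_n(z)\,D(z)/D(0).
\]
The zeros of $Q_n$ in $\bbA$ are the images of zeros of $\Phi_n$, together with $w=1$. This accounts for the added point $z_0=b$.

\begin{proposition}\label{Pasy}
Suppose $\limsup\abs{\alpha_n}^{1/n}\le b<1$, and let $\sigma=b^{1/8}$. There is a bounded analytic function $h$ on $\bbA$, with $h(1)=0$, such that uniformly on $\bbA$,
\begin{equation}\label{Q}
Q_n(w)=h(w)+\sum_{j=0}^nd_jw^j-\gamma_nw^{n+1}+O(\sigma^n).
\end{equation}
On $\bbA\cap\bbD$,
\begin{equation}\label{F}
F(w)\equiv h(w)+\sum_{j=0}^\infty d_jw^j=D(b/w)\,p(w).
\end{equation}
Moreover,
\begin{equation}\label{coef}
\abs{p_n}\le K\sup_{j\ge n}\abs{d_j}+K\sigma^n,\qquad
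\abs{d_n}\le K\sup_{j\ge n}\abs{p_j}+K\sigma^n.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{iter},
\[
Q_n(w)=(1-w)\sum_{j=0}^n\gamma_jw^j+(1-w)\sum_{j=0}^n\gamma_jw^j\Bigl(\f{D(z)\Phi_{j-1}^*(z)}{D(0)}-1\Bigr).
\]
The first term equals $\sum_{j=0}^nd_jw^j-\gamma_nw^{n+1}$. By fact (1) with $q=b^{3/4}$, the $j$th summand in the second is $O(\abs{\gamma_j}b^{j/4})=O(\sigma^j)$. Letting $h$ be the limit of the second term gives \eqref{Q}.

For $\abs w<1$, we have $z^{-n}\Phi_n(z)=\ol{\Phi_n^*(\bar w/b)}\to D(0)\,\ol{D(\bar w/b)}^{\,-1}$, which gives \eqref{F}. Finally, $D(b/w)^{\pm1}$ are power series in $1/w$ with absolutely summable coefficients, and the $n$th Laurent coefficient of $h$ is $O(\sigma^n)$. Comparing coefficients in \eqref{F} gives \eqref{coef}.
\end{proof}

If $\sum\abs{d_j}<\infty$, it follows that $F$ and $p$ are continuous up to $\partial\bbD$, and $F(1)=\lim\gamma_n$. The series \eqref{F} need not converge for $\abs w>1$. The next lemma is our substitute for analytic continuation. It uses two elementary inequalities:
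\begin{gather}
x^j\le n^{\beta j/n}(1+n^{-\beta}x^n)\qquad(x\ge0,\ 0\le j\le n),\label{e1}\\
n^{j/n}\le(j/\eta)^\eta\qquad(0<\eta\le1,\ 3\le j\le\eta n).\label{e2}
\end{gather}
The second holds because $(\log y)/y$ decreases for $y\ge3$.

\begin{lemma}\label{Lvar}
Let \eqref{H} and \eqref{BV} hold, with $0<b\le1$. For each $\veps>0$ there is $N$ such that
\[
\sum_{j=N+1}^n\abs{d_j}x^j\le\veps(1+n^{-\beta}x^n)\qquad(x\ge0,\ n>N).
\]
\end{lemma}

\begin{proof}
The sequence $j^\beta\gamma_j$ has bounded variation, so
\begin{equation}\label{dj}
\abs{d_j}\le j^{-\beta}\delta_j+K\beta j^{-1-\beta},\qquad\sum\delta_j<\infty.
\end{equation}
By \eqref{e1}, it suffices to make $\sum_{N<j\le n}\abs{d_j}n^{\beta j/n}$ small. By \eqref{e2} with $\eta=1$, the first term in \eqref{dj} contributes at most $\sum_{j>N}\delta_j$. The second term is present only if $\beta>0$. For $j\le n/2$, it contributes $O(N^{-\beta/2})$, by \eqref{e2} with $\eta=\f12$. For $j>n/2$, it contributes at most $Kn^{-1}\sum_{l\ge0}n^{-\beta l/n}=O(1/\log n)$.
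\end{proof}

\begin{proposition}\label{Preg}
Let \eqref{H} and \eqref{BV} hold with $b<1$. As $n\to\infty$ and $\abs w\to1$ independently,
\begin{equation}\label{reg}
Q_n(w)=F(w/\abs w)-\gamma_nw^{n+1}+o(1+\abs{\gamma_nw^n}).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lvar} to the terms of \eqref{Q} with $j>N$. The function $h+\sum_{j\le N}d_jw^j$ is uniformly continuous near $\partial\bbD$, and on $\partial\bbD$ it is within $2\veps$ of $F$.
\end{proof}

\section{Zeros Near Regular Points}\label{s5}

\begin{proof}[Proof of Theorem~\ref{Tarc}{\rm(a)} for $b<1$]
Enlarge $I$ slightly to a closed interval $I'$ of the same kind. Then $\abs{F(e^{-i\theta})}\ge c$ on $I'$. Consider the zeros of $Q_n$ with $-\arg w\in I'$ and $\abs w$ in a small fixed neighborhood of $1$. By \eqref{reg}, they obey $c\le\abs{\gamma_nw^n}\le K$ for $n$ large. Hence $\abs w\to1$, and \eqref{reg} now gives
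\begin{equation}\label{zer}
\gamma_nw^{n+1}=F(w/\abs w)(1+o(1)).
\end{equation}
Using \eqref{reg} again, with the uniform continuity of $F$,
\begin{equation}\label{loc2}
Q_n(we^{\zeta/n})=-\gamma_nw^{n+1}\bigl(e^\zeta-1+o(1)\bigr).
\end{equation}
This is \eqref{loc}. By \eqref{zer}, two such zeros whose arguments differ by $O(1/n)$ have $\abs{w'/w}^n\to1$. So by Lemma~\ref{Lclock}(a) and (c), consecutive zeros are neighbors. By fact (2), $\Phi_n$ has no zeros further inside the critical circle.
\end{proof}

\section{Zeros Near Singular Points}\label{s6}

In this section we assume the hypotheses of Theorem~\ref{Tcrit}, so that $\gamma_n\to\gamma=F(1)\ne0$. Since $\abs{\sum_{j>n}d_jw^j}=o(\abs w^{n+1})$ on $\ol\bbD$, \eqref{Q} gives
\begin{equation}\label{in}
Q_n(w)=F(w)-(\gamma+o(1))w^{n+1}\qquad\text{uniformly for }\sigma^{1/2}\le\abs w\le1.
\end{equation}

Both conditions in Theorem~\ref{Tcrit} imply $J<\infty$, so we assume that $p$ has no zeros in some annulus $r_0<\abs w<1$. There we put
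\[
t=-\log\abs w,\qquad v=\log\f{M}{\abs{p(w)}}\ge1,\qquad\lambda(w)=-\f tv\,\f{wp'(w)}{p(w)}.
\]
Condition \eqref{crit} says that $\lambda(w)\to0$ as $\abs w\uparrow1$. The next lemma shows that $1+\lambda$ controls the local spacing.

\begin{lemma}\label{Lsing}
Let $w=w_n$ be given for $n$ in an infinite set, with $t\to0$, $v\to\infty$, and $nt=v+O(1)$. Then along a subsequence, $\lambda(w_n)\to\lambda\in\bbC$, $F(w_n)/w_n^{n+1}\to A\ne0$, and
\begin{equation}\label{lim}
w_n^{-n-1}Q_n(w_ne^{\zeta/n})\to Ae^{-\lambda\zeta}-\gamma e^\zeta
\end{equation}
locally uniformly in $\zeta\in\bbC$.
\end{lemma}

\begin{proof}
The function $L(s)=\log(M/p(we^s))$ is analytic in $\abs s<t$, with positive real part. Also $\Real L(0)=v$ and $L'(0)=\lambda(w)v/t$. By Carath\'eodory's inequality, its $k$th Taylor coefficient is at most $2vt^{-k}$ in modulus for $k\ge1$. So $\abs{\lambda(w)}\le2$ and, for bounded $\zeta$,
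\[
L(\zeta/n)-L(0)=\f{v}{nt}\,\lambda(w)\zeta+O\Bigl(\f{v}{(nt)^2}\Bigr)=\lambda(w)\zeta+o(1).
\]
By \eqref{F}, $F(we^{\zeta/n})=F(w)e^{-\lambda(w)\zeta+o(1)}$. Both $\abs{F(w)}$ and $\abs w^{n+1}$ are comparable to $e^{-v}$, so we can pass to a subsequence with the stated limits. Since $nt\to\infty$, the points $we^{\zeta/n}$ lie in $\bbD$, and \eqref{in} gives \eqref{lim}.
\end{proof}

Let $Z_n=\{b/z_j\mid0\le j\le n-J\}$. This set approaches $\partial\bbD$, and for $n$ large it contains all zeros of $Q_n$ in a fixed annulus about $\partial\bbD$.

\begin{proof}[Proof of Theorem~\ref{Tcrit}]
Suppose \eqref{crit} holds. By Lemma~\ref{Lclock}(b), it suffices to prove \eqref{loc2} uniformly on $Z_n$. Arguing by subsequences, we need only consider $w_n\in Z_n$ with either $\abs{w_n}^n\ge c$ or $\abs{w_n}^n\to0$. In the first case, \eqref{reg} gives \eqref{zer} and \eqref{loc2}, as in Section~\ref{s5}. In the second case, \eqref{in} gives $F(w_n)/w_n^{n+1}\to\gamma$, so $v=nt+O(1)\to\infty$. Then Lemma~\ref{Lsing} applies with $A=\gamma$ and $\lambda=0$, which is \eqref{loc2}.

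Conversely, suppose there is uniform clock behavior but \eqref{crit} fails. Since $(1-\abs w)\abs{p'(w)}\to0$, we have $\lambda(w)\to0$ along any sequence with $\abs w\uparrow1$ on which $v$ is bounded. This applies to $w\in(0,1)$, because $p(1)\ne0$. By continuity of $\abs{\lambda}$ on circles, there are $\kappa\in(0,1)$ and points with $\abs w\uparrow1$ and $\abs{\lambda(w)}=\kappa$. Along these points, $v\to\infty$.

Take $n=\lfloor v/t\rfloor$ and apply Lemma~\ref{Lsing}. The limit in \eqref{lim} has $\abs\lambda=\kappa$, and its zeros form a progression
\begin{equation}\label{prog}
\zeta_0+\f{2\pi ik}{1+\lambda},\qquad k\in\bbZ.
\end{equation}
By Hurwitz's theorem, $Z_n$ has a point corresponding to $\zeta_0+o(1)$. By uniform clock behavior, it has another corresponding to $\zeta_0+2\pi i+o(1)$. So $\zeta_0+2\pi i$ belongs to \eqref{prog}. This forces $\lambda\in\bbZ$, contrary to $0<\abs\lambda<1$.
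\end{proof}

\section{The Optimal Rate}\label{s7}

We first recover the error bounds of Theorem~\ref{TS} without analytic continuation.

\begin{proposition}\label{Psm}
Suppose $b<1$, $C\ne0$, and $\alpha_nb^{-n}-C=O(n^{-m})$ for every $m$. Then $p$ is $C^\infty$ on $\ol\bbD$. If all its zeros on $\partial\bbD$ have finite order, the conclusions of Theorem~\ref{TS} hold.
\end{proposition}

\begin{proof}
Smoothness follows from \eqref{coef}. Zeros of finite order are isolated in $\ol\bbD$, so $J<\infty$. By \eqref{reg}, $\abs w^n\le K$ on $Z_n$.

Let $F_n=Q_n+\gamma_nw^{n+1}$ and $\Omega_n=\{b^{1/4}\le\abs w\le n^{1/n}\}$. By \eqref{e2}, $\abs w^j\le j$ on $\Omega_n$ for $3\le j\le n$. So by \eqref{Q} and Cauchy's estimates, each derivative of $F_n$ is bounded on $\Omega_n$, uniformly in $n$. Also, $F_n^{(l)}-F^{(l)}=O(n^{-m})$ on $\partial\bbD$ for all $l$ and $m$.

Fix $w_0\in\partial\bbD$, and let $k\ge0$ be the order of vanishing of $F$ there. For small $\delta$, the set $\Omega_n\cap\{\abs{w-w_0}<2\delta\}$ is convex. On it, Taylor's formula gives
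\begin{equation}\label{tay}
F_n(w)=(w-w_0)^kG_n(w)+O(n^{-k-2}),
\end{equation}
where the $G_n$ are uniformly Lipschitz and $G_n(w_0)\to F^{(k)}(w_0)/k!\ne0$. Shrinking $\delta$, we may assume $\abs{G_n}\ge c$ for $n$ large.

Let $w\in Z_n$ with $\abs{w-w_0}<\delta$, so that $F_n(w)=\gamma_nw^{n+1}$. If $k\ge1$, then $\abs{w-w_0}\ge(\log n)/(2n)$. Otherwise we would have $\abs w^n\ge cn^{-1/2}$ and $F_n(w)=O((\log n)/n)$. For every $k\ge0$, \eqref{tay} therefore gives $\abs w^n\ge cn^{-k}$ and
\[
F_n(we^{\zeta/n})=\gamma_nw^{n+1}\bigl(1+O(1/\log n)\bigr).
\]
Cover $\partial\bbD$ by finitely many such disks. We obtain \eqref{rad}, and \eqref{loc} with $\veps_n=1/\log n$. Lemma~\ref{Lclock}(b) completes the proof.
\end{proof}

The next proof is a classical quasi-analyticity argument, included for completeness.

\begin{proof}[Proof of Theorem~\ref{Trate}{\rm(a)}]
Write $\omega(x)=\omega(1)+\int_1^x\nu(y)\f{dy}y$ with $\nu\ge0$ nondecreasing. By Fubini's theorem, $\int^\infty\nu(x)x^{-3/2}dx=\infty$, so $\nu\to\infty$. The integral still diverges if $\nu$ is replaced by $\min(\nu,\sqrt x\,)$. Otherwise monotonicity would make this minimum $o(\sqrt x\,)$, and hence eventually equal to $\nu$. The replacement only decreases $\omega$, so we may assume $\nu(x)\le\sqrt x$. Then $\omega'\le1$ and $\omega=O(\sqrt x\,)$, so \eqref{coef} gives
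\[
\abs{p_n}\le Ke^{-\omega(n)}.
\]
Since $e^{-\omega(n)}$ decays faster than any power, Proposition~\ref{Psm} reduces the proof to excluding a zero of infinite order at some $w_0\in\partial\bbD$.

At such a zero, $\sum n^kp_nw_0^n=0$ for all $k\ge0$. The meromorphic function
\[
g(\xi)=\sum_{n=0}^\infty\f{p_nw_0^n}{n+\xi^2}
\]
then satisfies $g(\xi)=\sum_n(-n/\xi^2)^k\,p_nw_0^n/(n+\xi^2)$ for every $k$. On $\Real\xi\ge1$ we have $\abs{n+\xi^2}=\abs{\xi+i\sqrt n}\,\abs{\xi-i\sqrt n}\ge1$, so $g$ is bounded there. Let $X=\abs\xi^2$ be large and take $k=\lfloor\nu(X)\rfloor-2$. Convexity gives $e^{-\omega(n)}\le e^{-\omega(X)}(X/n)^{\nu(X)}$, so
\[
\abs{g(\xi)}\le\sum_{n\ge1}\abs{p_n}\Bigl(\f nX\Bigr)^k
\le Ke^{-\omega(X)}\sum_{n\ge1}\Bigl(\f Xn\Bigr)^{\nu(X)-k}\le KX^3e^{-\omega(X)}.
\]
Since $\int_1^\infty\omega(y^2)y^{-2}dy=\infty$, we get $\int\log\abs{g(1+iy)}\,\f{dy}{1+y^2}=-\infty$. Thus $g\equiv0$, and every $p_n$ vanishes. This contradicts $p(0)\ne0$.
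\end{proof}

For the converse, we prescribe the Szeg\H{o} function, as is done for other examples in \cite[Section~13]{S1}. The facts used about outer functions are in \cite{Dur}.

\begin{proof}[Proof of Theorem~\ref{Trate}{\rm(b)}]
\noindent{\it Step 1} (A function with a zero of infinite order). Let $\omega_1(x)=\omega(2x+1)+x^{1/3}$ for $x\ge0$. Then $\int_\bbR\omega_1(y^2)\f{dy}{1+y^2}<\infty$ and, by monotonicity, $\omega_1(x)=o(\sqrt x\,)$. Let $H$ be the outer function in $\Real\xi>0$ with $\abs{H(iy)}=e^{-\omega_1(y^2)}$ that is real on $(0,\infty)$. For each $l$, $(1+\xi)^lH$ lies in the Hardy spaces $H^1$ and $H^2$. Hence $\int_\bbR y^lH(iy)\,dy=0$ for all $l\ge0$.

Put $f(x)=\Ima H(i\sqrt x\,)$. Since $\Ima H(iy)$ is odd, $\int_0^\infty x^kf(x)\,dx=0$ for all $k\ge0$. A nonzero $H^2$ function cannot have real boundary values, so $f\not\equiv0$. Therefore
\[
q(w)=\int_0^\infty f(x)e^{-x(1-w)}\,dx,\qquad w\in\ol\bbD,
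\]
is not identically zero, and it vanishes to infinite order at $w=1$. Its Taylor coefficients are $q_n=\int_0^\infty f(x)e^{-x}x^n\,dx/n!$. Splitting the integral at $n/2$ gives
\[
\abs{q_n}\le e^{-\omega_1(n/2)}+(\sqrt e/2)^n\le Ke^{-\omega_1(n/2)}.
\]

\smallskip
\noindent{\it Step 2} (Removing the interior zeros). Write $q=\Theta\tilde q$, with $\Theta$ inner and $\tilde q$ outer. On $\partial\bbD$ we have $\tilde q=\bar\Theta q$, so $\tilde q_n=\sum_{l\ge0}\bar\Theta_lq_{n+l}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{out}
\abs{\tilde q_n}\le\Bigl(\,\sum_{j\ge n}\abs{q_j}^2\Bigr)^{1/2}\le Ke^{-\omega(n)}e^{-n^{1/3}/2}.
\end{equation}
Thus $\tilde q$ is smooth on $\ol\bbD$. Since $\abs{\tilde q}=\abs q$ on $\partial\bbD$, it also vanishes to infinite order at $1$.

\smallskip
\noindent{\it Step 3} (The measure). Choose $w_0\in\partial\bbD$ with $\tilde q(\bar w_0)\ne0$. Let $p(w)$ be a constant multiple of $\tilde q(\bar w_0w)$, and put $D(z)=(1-bz)/\ol{p(b\bar z)}$. Choose the constant so that $D(0)>0$ and $d\mu=\abs D^2\f{d\theta}{2\pi}$ has mass $1$. As $D$ is analytic and nonvanishing in $\abs z<b^{-1}$, it is the Szeg\H{o} function of $d\mu$. So \eqref{p} holds and $J=0$.

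By fact (1), Proposition~\ref{Pasy} applies. By \eqref{coef}, $\abs{d_n}$ is bounded by a multiple of the right side of \eqref{out}. Hence $\gamma_n=\gamma+O(e^{-\omega(n)})$, with $\gamma=D(b)p(1)\ne0$. Thus \eqref{omega} and \eqref{BV} hold.

\smallskip
\noindent{\it Step 4} (Failure of the clock). By \eqref{out}, $\sup_{\ol\bbD}\abs{p^{(k)}}\le K^{k+1}k^{3k}$. Taylor's formula at $w_0$ gives $\abs{p(w_0e^{-t})}\le K(Kk^2t)^k$ for all $k\ge1$. Taking $k$ to be a small multiple of $t^{-1/2}$, we find that on the radius $w=w_0e^{-t}$,
\[
v\ge ct^{-1/2}.
\]
On this radius, $\Real\lambda=-d(\log v)/d(\log t)$. So $\Real\lambda\ge\f13$ along some sequence $t\to0$.

Apply Lemma~\ref{Lsing} with $n=\lfloor v/t\rfloor$. By \eqref{prog}, $\Phi_n$ has two distinct zeros whose arguments differ by
\[
\f1n\Bigl(2\pi\Real\f1{1+\lambda}+o(1)\Bigr)\le\f1n\Bigl(\f{3\pi}2+o(1)\Bigr).
\]
So \eqref{ang} fails. These zeros are at distance $(b+o(1))t$ from $\abs z=b$. Since $n\ge ct^{-3/2}$, this distance is at least $cn^{-2/3}$, so \eqref{rad} fails too.
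\end{proof}

\section{The Bulk of the Zeros}\label{s8}

\begin{proof}[Proof of Theorem~\ref{Tbulk}{\rm(a)}]
Here $\gamma_n\to\gamma\ne0$ and $\sum\abs{d_j}^2<\infty$. By \eqref{F}, $p\in H^2$, so the boundary values of $F$ are finite and nonzero a.e. For fixed $R$, let
\[
E_n(\theta)=\sup_{\abs\zeta\le R}\,\bigl|Q_n(e^{i\theta+\zeta/n})-F(e^{i\theta})+\gamma e^{i(n+1)\theta}e^\zeta\bigr|.
\]
Expanding in powers of $\zeta$ and using Parseval's identity,
\[
\Bigl\|\,\sup_{\abs\zeta\le R}\,\Bigl|\sum_{j\le n}d_je^{ij\theta}(e^{j\zeta/n}-1)\Bigr|\,\Bigr\|_{L^2(d\theta/2\pi)}
\le e^R\Bigl(\,\sum_{j\le n}\f{j^2}{n^2}\abs{d_j}^2\Bigr)^{1/2}\to0.
\]
With \eqref{Q}, this shows that $E_n\to0$ in $L^2$.

Fix $\eta>0$. Choose $R_0$ so that $\abs{\log\abs{F/\gamma}}\le R_0-1$ outside a set of measure $\pi\eta$, and take $R=R_0+20$. For $n$ large, there are sets $G_n$ of measure at least $2\pi(1-\eta)$ on which this bound holds and $E_n\to0$ uniformly.

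For $\theta\in G_n$, the zeros of $F(e^{i\theta})-\gamma e^{i(n+1)\theta}e^\zeta$ form a progression $\zeta_0+2\pi i\bbZ$, with $\abs{\Real\zeta_0}\le R_0-1$ and $\abs{\Ima\zeta_0}\le\pi$. By Rouch\'e's theorem, $Q_n(e^{i\theta+\zeta/n})$ has exactly three zeros with $\abs{\Real\zeta}\le R_0$ and $\abs{\Ima(\zeta-\zeta_0)}\le3\pi$. They lie within $o(1)$ of $\zeta_0$ and $\zeta_0\pm2\pi i$. Call the middle one good.

A given good zero arises from a set of $\theta$ of measure at most $(2\pi+o(1))/n$. So there are at least $(1-\eta-o(1))n$ good zeros. Among the zeros in the annulus $\abs{n\log\abs w}\le R_0$, each good zero has the required ratio to the adjacent ones. At most $(\eta+o(1))n$ zeros lie outside this annulus, and each of them can come between at most two adjacent pairs. So the exceptional $j$ number $O(\eta n)+o(n)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbulk}{\rm(b)}]
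Let $L_k$ be powers of $2$ and put $m_k=2^kL_k$. Let $r_k$ be the normalized Rudin--Shapiro polynomial of degree $L_k-1$. Its coefficients are $\pm L_k^{-1/2}$, and $\abs{r_k}\le\sqrt2$ on $\partial\bbD$. Define $\gamma_j=1+\epsilon_j$ by
\[
\sum_j\epsilon_jw^j=\sum_{k\ge1}2^kw^{m_k}r_k(w).
\]
In the $k$th block, $\abs{\epsilon_j}\le2^{1+3k/2}j^{-1/2}$. So we can let $L_k$ grow fast enough that $L_{k+1}\ge3m_k$, $\epsilon_j\to0$, $\abs{\epsilon_{j+1}}\le s_jj^{-1/2}$ for large $j$, and $\abs{b^j\gamma_j}<1$ for $j\ge1$. Then $a_j=b^j\gamma_j$ defines Verblunsky coefficients of the required form.

Take $n=3m_k$. By \eqref{Q},
\[
Q_n(w)=h(w)+1-w^{n+1}+(1-w)\sum_{l\le k}2^lw^{m_l}r_l(w)+O(\sigma^n).
\]
Put $w=2^{3k/(2n)}e^{i\theta+\zeta/n}$ with $\zeta$ bounded, so that $L_k\abs{w-e^{i\theta}}\to0$. The terms with $l<k$ have degree at most $L_k$ and add up to $O(2^k)$. By Bernstein's inequality, $r_k(w)=r_k(e^{i\theta})+o(1)$. Hence, uniformly in $\theta$,
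\[
2^{-3k/2}Q_n(w)=(1-e^{i\theta})r_k(e^{i\theta})e^{im_k\theta}e^{\zeta/3}-e^{i(n+1)\theta}e^\zeta+o(1).
\]

Since $r_k$ has $L^2$ norm $1$ and is bounded by $\sqrt2$, we have $\abs{(1-e^{i\theta})r_k(e^{i\theta})}\ge c$ on a set of measure at least $c$. For $\theta$ in this set, the zeros of the main term form a progression with step $3\pi i$ and bounded real part. So $Q_n$ has two zeros, with arguments within $5\pi/n$ of $\theta$, whose arguments differ by $(3\pi+o(1))/n$. Either these are consecutive, or some angular gap between them is at most $(3\pi/2+o(1))/n$. In both cases, some gap differs from $2\pi/n$ by more than $1/n$. Finally, the set contains at least $cn$ points that are $20\pi/n$ apart.
\end{proof}

\section{Clock Theorems for Power Decay}\label{s9}

Now let $b=1$, so that $\gamma_j=a_j$ and $d_j=a_j-a_{j-1}$. By fact (2), all zeros approach $\partial\bbD$. The Blaschke products $B_j=\Phi_j/\Phi_j^*$ obey
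\begin{equation}\label{ric}
B_j=\f{zB_{j-1}+a_j}{1+\bar a_jzB_{j-1}}.
\end{equation}
For part (a) we diagonalize the transfer matrix at each step. This is the usual device for coefficients of bounded variation (compare \cite{LS}). The new issue is to control it at distance $(\log n)/n$ inside the circle, with an error that is $o(\alpha_n)$.

\begin{proof}[Proof of Theorem~\ref{Tarc}{\rm(a)} for $b=1$]
Let $V=\{re^{i\theta}\mid\f12\le r\le1,\ \eta\le\theta\le2\pi-\eta\}$, with $\eta$ so small that $I$ lies inside $(\eta,2\pi-\eta)$.

\smallskip
\noindent{\it Step 1} (Diagonalization). For $z$ near $V$ and $a$ small, the matrix $\bigl(\begin{smallmatrix}z&a\\ \bar az&1\end{smallmatrix}\bigr)$ has eigenvalues $\lambda_+=1+O(\abs a^2)$ and $\lambda_-=z+O(\abs a^2)$. The eigenvectors are $(g,1)^t$ and $(1,\tilde g)^t$, where
\[
g=\f a{\lambda_+-z},\qquad\tilde g=\f{\bar az}{\lambda_--1}.
\]
These are analytic in $z$ and uniformly Lipschitz in $a$. Write $\lambda_-/\lambda_+=ze^\ell$, so that $\ell$ and $\partial_z\ell$ are $O(\abs a^2)$. If $z=e^{i\theta}$, the numbers $e^{-i\theta/2}\lambda_\pm$ are the roots of $x^2-2x\cos(\theta/2)+1-\abs a^2$. They are complex conjugates, so $\Real\ell=0$. Hence, on $V$,
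\begin{equation}\label{ell}
\Real\ell=O\bigl(\abs a^2(1-\abs z)\bigr).
\end{equation}

A subscript $j$ will mean that $a=a_j$. Fix $N_0$ so that on $V$, for $j\ge N_0$, we have $\abs{g_j},\abs{\tilde g_j}\le\f12$ and $\abs{ze^{\ell_j}}\le\abs z^{1/2}$. Put $u_j=(B_j-g_j)/(1-\tilde g_jB_j)$. By \eqref{ric} and $\abs{B_{j-1}}\le1$,
\[
u_j=ze^{\ell_j}\,\f{B_{j-1}-g_j}{1-\tilde g_jB_{j-1}}=ze^{\ell_j}(u_{j-1}+e_j),\qquad\abs{e_j}\le K\abs{d_j}.
\]
With $\Pi_j=\prod_{N_0<l\le j}ze^{\ell_l}$, this gives
\begin{equation}\label{un}
u_n=\Pi_n\Bigl(u_{N_0}+\sum_{j=N_0+1}^n\f{e_j}{\Pi_{j-1}}\Bigr).
\end{equation}
On $V\cap\partial\bbD$, the expression in parentheses converges uniformly to a continuous function $U$, and $\abs U=\lim\abs{u_n}=1$. The function
\[
f_n=u_n+g_n=B_n\,\f{1-g_n\tilde g_n}{1-\tilde g_nB_n}
\]
has the same zeros in $V$ as $\Phi_n$.

\smallskip
\noindent{\it Step 2} (An a priori bound). Use $\abs{ze^{\ell_j}}\le\abs z^{1/2}$ in \eqref{un}, and apply Lemma~\ref{Lvar} with $x=\abs z^{-1/2}$. For each $\veps>0$, we get $\abs{u_n}\le K_\veps\abs z^{n/2}+\veps n^{-\beta}$ on $V$. At a zero, $\abs{u_n}=\abs{g_n}\ge cn^{-\beta}$. So the zeros in $V$ obey $1-\abs z\le K_0(\log n)/n$ for some $K_0$.

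\smallskip
\noindent{\it Step 3} (Asymptotics). Let $z\in V$ with $1-\abs z\le2K_0(\log n)/n$. Since $\sum_{j\le n}\abs{a_j}^2=o(n/\log n)$, \eqref{ell} gives $\abs{\Pi_j}=\abs z^{j-N_0}(1+o(1))$ uniformly for $N_0\le j\le n$. Apply Lemma~\ref{Lvar} with $x=1/\abs z$ to the terms of \eqref{un} with $j>N$, and use continuity for the others. We obtain
\[
f_n(z)=\Pi_n(z)U(z/\abs z)+\f{a_n}{1-z}+o(\abs z^n+n^{-\beta}).
\]
At a zero, therefore, $\abs z^n\abs{1-z}=(1+o(1))\abs{a_n}$. In particular, $n(1-\abs z)\to\infty$. So for $\arg z\in I$ and bounded $\zeta$, the points $ze^{\zeta/n}$ stay in the region considered. Since $\sum_{j\le n}\abs{\partial_z\ell_j}=o(n)$, we have $\Pi_n(ze^{\zeta/n})=\Pi_n(z)e^\zeta(1+o(1))$. This proves \eqref{loc}, and Lemma~\ref{Lclock}(a) and (c) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tarc}{\rm(b)}]
Now $\sum\abs{a_j}<\infty$. On $\ol\bbD$, \eqref{rec} gives $\abs{\Phi_j^*/\Phi_{j-1}^*-1}\le\abs{a_j}$. So $\Phi_j^*$ converges uniformly to a continuous nonvanishing function $\Psi$. By \eqref{iter},
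\[
\sum_{j=0}^\infty a_jz^{-j}\Phi_{j-1}^*(z)=\ol{\Psi(z)}\qquad(z\in\partial\bbD).
\]
If $n(1-\abs z)$ is bounded, it follows that $z^{-n}\Phi_n(z)=\ol{\Psi(z/\abs z)}+o(1)\ne0$. So all zeros lie in the regime
\[
\abs z\to1,\qquad n(1-\abs z)\to\infty,
\]
which we assume from now on.

Choose $\eta\in(0,1)$ with $\beta(1-\eta)>1$, and split \eqref{iter} at $m=\lfloor\eta n\rfloor$. By \eqref{e1} and \eqref{e2},
\[
\sum_{N<j\le m}\abs{a_j}\abs z^{n-j}\le K(\abs z^n+n^{-\beta})\sum_{j>N}j^{-\beta(1-\eta)}.
\]
So the terms with $j\le m$ add up to $z^n\,\ol{\Psi(z/\abs z)}+o(\abs z^n+n^{-\beta})$.

For the others, put $y_j=a_j\Phi_{j-1}^*(z)$ and sum by parts:
\[
(1-z)\sum_{j=m+1}^ny_jz^{n-j}=y_n-y_{m+1}z^{n-m}-\sum_{j=m+2}^n(y_j-y_{j-1})z^{n-j+1}.
\]
By \eqref{dj}, $\abs{y_j-y_{j-1}}\le K(\abs{d_j}+\abs{a_{j-1}}^2)\le Kn^{-\beta}(\delta_j+n^{-1})$ in this range. Since $n(1-\abs z)\to\infty$, the right side of the display is $y_n+o(n^{-\beta})$. Altogether,
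\[
\Phi_n(z)=z^n\,\ol{\Psi(z/\abs z)}+\f{a_n\Psi(z/\abs z)}{1-z}+o\Bigl(\abs z^n+\f{n^{-\beta}}{\abs{1-z}}\Bigr).
\]
This gives $\abs z^n\abs{1-z}=(1+o(1))\abs{a_n}$ at every zero. Because $n\abs{1-z}\to\infty$, replacing $z$ by $ze^{\zeta/n}$ changes $1-z$ by a factor $1+o(1)$. So \eqref{loc} holds at every zero, and Lemma~\ref{Lclock}(b) applies.
\end{proof}

\section{The Gap at $z=1$}\label{s10}

Assume the hypotheses of Theorem~\ref{Tgap}. Put $\chi=-C/\abs C$, $t_j=\chi a_j$, and $X_j=\chi B_j$. Then $t_j\sim\abs Cj^{-\beta}$, and \eqref{ric} holds with $X_j,t_j$ in place of $B_j,a_j$. For $z=re^{i\theta}\in S_n$, define
\[
W_j(z)=\abs{\varphi_j^*(z)}^2\,\Real\bigl(e^{i\theta/2}X_j(z)\bigr).
\]

\begin{lemma}\label{LW}
There are $N$ and $c,K>0$ such that for $z\in S_n$ and $N<j\le n$,
\begin{equation}\label{W}
W_j\ge rW_{j-1}+c\abs{t_j}\,\abs{\varphi_{j-1}^*}^2.
\end{equation}
If $n>N$, $z\in S_n$, and $W_n(z)\le0$, then
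\begin{equation}\label{dec}
\abs{\varphi_j(z)}\le\abs{\varphi_j^*(z)}\le Ke^{-cj^{1-\beta}}\qquad(0\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=re^{i\theta/2}X_{j-1}$, so that $\abs Y\le1$ and $\abs{\varphi_{j-1}^*}^2\Real Y=rW_{j-1}$. The recursion gives
\[
(1-\abs{t_j}^2)W_j=\abs{\varphi_{j-1}^*}^2\,\Real\bigl[e^{i\theta}Y+t_je^{i\theta/2}(1+\abs Y^2)+t_j^2\bar Y\bigr].
\]
As $j\to\infty$, uniformly in $n\ge j$, we have $\abs\theta\le(\kappa+o(1))\abs{t_j}$ and $\Real(t_je^{i\theta/2})=(1+o(1))\abs{t_j}$. Also, $\Real(e^{i\theta}Y)\ge\Real Y-\f12\abs\theta(1+\abs Y^2)$. So the real part of the bracket is at least $\Real Y+(1-\f\kappa2+o(1))\abs{t_j}$. Dividing by $1-\abs{t_j}^2$ changes it by $O(\abs{t_j}^2)$, and \eqref{W} follows.

If $W_n\le0$, backward induction in \eqref{W} gives $W_j\le0$ for $N\le j\le n$. Then
\[
\abs{W_j}+c\abs{t_j}\,\abs{\varphi_{j-1}^*}^2\le\abs{W_{j-1}}\le\abs{\varphi_{j-1}^*}^2\qquad(N<j\le n).
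\]
Hence $\abs{W_j}\le(1-c\abs{t_j})\abs{W_{j-1}}$ and $c\abs{t_j}\abs{\varphi_{j-1}^*}^2\le\abs{W_{j-1}}$. This gives \eqref{dec} for $j<n$, with a smaller $c$. One more step of the recursion gives it for $j=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgap}{\rm(a)}]
Recall that $\mu(\{1\})^{-1}=\sum_j\abs{\varphi_j(1)}^2$. By \eqref{W}, $W_j(1)$ increases for $j\ge N$. If it ever becomes positive, then $\varphi_j(1)\not\to0$, so $\mu(\{1\})=0$. Otherwise \eqref{dec} holds at $z=1$ for all $j$, and $\mu(\{1\})>0$. For real coefficients, $X_j(1)=\chi$, so the second case occurs exactly when $C>0$.

Suppose that $\Phi_n$ has a zero $z\in S_n$ for infinitely many $n$. Then $W_n(z)=0$, so \eqref{dec} holds at $z$. By fact (2), $z\to1$. So \eqref{dec} holds at $1$, and $\mu(\{1\})>0$. This proves the first assertion.

Now assume $\mu(\{1\})>0$. We use the Christoffel--Darboux formula \cite[Section~2.2]{OPUC1} in the form
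\begin{equation}\label{CD}
(z'-z)(z')^{n-1}\mathcal K_n(z,z')=\varphi_n^*(z)\varphi_n(z')-\varphi_n(z)\varphi_n^*(z'),
\end{equation}
where $\mathcal K_n(z,z')=\sum_{j<n}\varphi_j(z)(z')^{-j}\varphi_j^*(z')$. If $z\in S_n$ is a zero, then \eqref{dec} and dominated convergence give $\mathcal K_n(z,1)\to\mu(\{1\})^{-1}$. So by \eqref{CD} and \eqref{dec}, $\abs{1-z}\le Ke^{-cn^{1-\beta}}$.

If $z,z'\in S_n$ are both zeros, it follows that $(z')^{-j}\to1$ uniformly for $j\le n$. Hence $\mathcal K_n(z,z')\to\mu(\{1\})^{-1}\ne0$, and \eqref{CD} forces $z=z'$. Differentiating \eqref{CD} in $z'$ gives $\varphi_n^*(z)\varphi_n'(z)=z^{n-1}\mathcal K_n(z,z)\ne0$, so the zero is simple.

For existence, let $z,z'\to1$ in \eqref{CD}. If $z_1,\dots,z_n$ are the zeros of $\Phi_n$, then
\[
1\le\mathcal K_n(1,1)=\abs{\varphi_n(1)}^2\abs{B_n'(1)}
=\abs{\varphi_n(1)}^2\sum_{k=1}^n\f{1-\abs{z_k}^2}{\abs{1-z_k}^2}
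\le\f{2n\abs{\varphi_n(1)}^2}{\min_k\abs{1-z_k}}.
\]
By \eqref{dec}, the zero nearest to $1$ lies in $S_n$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgap}{\rm(b)}]
Put $\veps=\abs{\alpha_n}$ and $z=e^{-\veps\zeta}$, with $\Real\zeta>0$ fixed. The roots of $g^2+\zeta g-1=0$ have product $-1$, and neither is unimodular. Let $g(\zeta)$ be the one in $\bbD$. We claim that
\begin{equation}\label{Xg}
X_n(e^{-\veps\zeta})\to g(\zeta).
\end{equation}

Let $l=\lceil\veps^{-1}\log n\rceil=o(n)$. For $n-l\le j\le n$ we have $t_j=\veps(1+o(1))$. So the map $X\mapsto(zX+t_j)/(1+\bar t_jzX)$ sends $g$ to $g+\veps(1-\zeta g-g^2)+o(\veps)=g+o(\veps)$. This map is multiplication by $z$ followed by an automorphism of $\bbD$, so it contracts the hyperbolic distance $\varrho$ by a factor $\abs z$. It also shows that $1-\abs{X_{n-l}}\ge c\veps$, so $\varrho(X_{n-l},g)=O(\log n)$. Therefore
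\[
\varrho(X_n,g)\le\abs z^l\,O(\log n)+\f{o(\veps)}{1-\abs z}\to0,
\]
which proves \eqref{Xg}.

If (b) fails, there is $\eta>0$ such that, along a subsequence, $\Phi_n(e^{-\veps\zeta})$ has no zeros in $\abs{\zeta+i\tau}\le\eta$. The poles of $B_n$ are the reflections of its zeros. So $v_n(\zeta)=-\log\abs{B_n(e^{-\veps\zeta})}$ is harmonic in this disk, zero on the imaginary axis, and positive to the right of it. The Poisson formula for the half-disk gives
\[
v_n(x-i\tau)\le Kx\,v_n(\tfrac\eta2-i\tau)\qquad(0<x<\tfrac\eta2),
\]
with $K$ depending only on $\eta$. By \eqref{Xg}, $-\log\abs{g(x-i\tau)}=O(x)$ as $x\downarrow0$. But $\abs{g(x-i\tau)}\to\f12(\abs\tau-\sqrt{\tau^2-4}\,)<1$, a contradiction.
\end{proof}

\section{Comments}\label{s11}

The proof of Theorem~\ref{Tcrit} uses \eqref{BV} only to obtain the continuity of $p$, \eqref{reg}, and \eqref{in}. By the maximum principle, these hold as soon as $\sum d_je^{ij\theta}$ converges uniformly in $\theta$. So the theorem is true under that weaker hypothesis. We do not have a criterion that assumes only $\alpha_nb^{-n}\to C$.

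Two other points remain open. Theorem~\ref{Tbulk} is sharp in the scale of $\ell^r$ spaces, but it does not decide the borderline case $c_n-C=O(n^{-1/2})$. Also, for $b=1$ and $\beta\le1$, we have not determined the spacing of zeros whose arguments tend to $0$, beyond locating the gap when $\beta<1$. For $\beta=1$ and Jacobi-type weights, the zeros nearest to $1$ are described in \cite{MMS2}.

\end{document}
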